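\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbf S}
\newcommand{\bH}{\mathbf H}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Finite central extensions of locally definable groups}
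\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baro and Palac\'in proved that the abstract finite central extensions of a definably connected solvable o-minimal group are definable. We pass from definable to locally definable groups, and assume neither solvability nor connectedness: in an o-minimal expansion of a real closed field, every abstract finite central extension of a locally definable group is locally definable. For solvable groups we obtain the corresponding result in every cohomological degree. The main step is that congruence subgroups of infinitesimal level in real simple groups have no non-trivial finite central extensions.
\end{abstract}

\maketitle

\section{Introduction}

How much of the topology of a group is determined by its multiplication? Milnor's isomorphism conjecture \cite{Mi83} predicts that a Lie group made discrete has the same cohomology with finite coefficients as its classifying space. In degree two it says that an abstract finite central extension of a connected Lie group is a covering. Milnor proved the conjecture for solvable groups, and Sah \cite{Sa86} obtained results in low degrees for classical groups.

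Berarducci, Peterzil and Pillay \cite{BPP10} proposed an o-minimal counterpart: an abstract finite central extension of a definably connected definable group should be equivalent to a definable one. They settled the abelian case. Baro and Palac\'in \cite[Thm.\,3.4]{BP24} settled the solvable case, and over real closed fields they reduced the conjecture to definably simple groups.

Definable groups are closed neither under universal covers nor under taking the subgroup generated by a definable set. Both operations lead to \emph{locally definable} groups, which are countable unions of definable sets. Over a non-archimedean real closed field $R$ this class is much larger. If $O$ is the ring of finite elements of $R$ and $\eps\neq0$ is infinitesimal, it contains
\[
\mathrm{SL}_n(O),\qquad
\left\{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in \mathrm{SL}_2(O): c\in\eps O\right\},\qquad
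\{g\in \mathrm{SO}_3(R): g\equiv 1 \bmod \eps O\}.
\]
The last group is torsion-free and not solvable, which no definable group is. There is no a priori reason for an extension of such a subgroup to come from the ambient definable group. Nevertheless we prove:

\begin{thm}\label{T:A}
Let $G$ be a locally definable group in an o-minimal expansion of a real closed field. Every abstract finite central extension of $G$ is equivalent to one given by a locally definable cocycle, with no parameters other than those defining $G$.
\end{thm}

For definable groups the field is not needed (Corollary \ref{C:Definable}), so the theorem of Baro and Palac\'in is recovered in full.

As in \cite{BP24}, we work with cohomology. For a finite abelian group $Z$ with trivial action, let $H^n_d(G,Z)$ be the cohomology of the locally definable cochains. Theorem \ref{T:A} is the surjectivity for $n=2$ in the next statement.

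\begin{thm}[Theorems \ref{T:Sol} and \ref{T:Main}]\label{T:B}
For $G$ as above, the natural map $H^n_d(G,Z)\to H^n(G,Z)$ is bijective for $n\le 2$ and injective for $n=3$. If $G$ is solvable, it is bijective for every $n$.
\end{thm}

The proof does not reduce to definable groups. Its core is the following result, which treats all real forms at once.

\begin{thm}[Theorem \ref{T:Local}]\label{T:C}
Let $\bS$ be an adjoint simple real algebraic group, $K\supseteq\R$ a real closed field and $J$ a convex group of infinitesimals of $K$. Then every finite central extension of $\{g\in\bS(K): g\equiv1\bmod J\}$ splits.
\end{thm}

We do not prove surjectivity in degrees $n\geq3$ for non-solvable groups. That would be the analogue of Milnor's conjecture in full.

Section \ref{s:Gen} reduces Theorem \ref{T:B} to the countability of homology in a saturated model. Section \ref{s:Sol} treats solvable groups. There we need connected abelian groups to be divisible (see \cite{BEP20} for earlier cases), and we derive this from Alon's method of splitting necklaces \cite{Al87}. In Section \ref{s:Local} we prove Theorem \ref{T:C} by applying Goldman's twist flows \cite{Go86} at an infinitesimal scale. In Section \ref{s:Red} we use convex valuations to break an arbitrary locally definable group into the pieces treated before.

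\section{Generalities on locally definable groups}\label{s:Gen}

Until Corollary \ref{C:Definable}, $M$ is an o-minimal expansion of a real closed field $R$. \emph{Saturated} means $\aleph_1$-saturated.

\subsection{Groups and cochains}

A \emph{locally definable group} is a group $G=\bigcup_{l\in\mathbb N}X_l$, where the $X_l\subseteq M^k$ are increasing definable sets, such that multiplication and inversion restrict to definable maps $X_l^2\to X_{l'}$ and $X_l\to X_{l'}$ for some $l'=l'(l)$. The same formulas give a group $G(M^*)$ in any $M^*\succeq M$. In a saturated model, a \emph{locally definable subgroup} is any subgroup which is a countable union of definable sets. It need not meet definable sets in definable sets.

Fix any set of parameters over which $G$ is defined. A cochain $G^n\to Z$ is \emph{locally definable} if its fibres on each $X_l^n$ are definable over this set. These cochains form a subcomplex $C^*_d(G,Z)$ of the usual complex $C^*(G,Z)$, with cohomology $H^*_d(G,Z)$.

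Pillay's construction of the group topology applies to locally definable groups, see \cite[Prop.\,2.2]{PS00} and \cite[Sec.\,3]{BO10}. Carried out with $C^1$-cells, as in \cite{PPS00}, it gives:

\begin{fact}\label{F:Top}
Let $M$ be saturated. A locally definable group $G$ is a Hausdorff $C^1$-manifold with definable charts and $C^1$ group operations. Each definable subset is covered by finitely many charts, and locally definable homomorphisms are continuous. The points joined to $1$ by a definable path form a normal locally definable subgroup $G^0$ of countable index.
\end{fact}

We call $G$ \emph{connected} if $G=G^0$.

\begin{lemma}\label{L:Conn}
Let $M$ be saturated and $G$ connected.
\begin{enumerate}
\item $G$ has no proper locally definable subgroup of countable index.
\item The kernel of the adjoint representation $\Ad:G\to \mathrm{GL}_{\dim G}(R)$ is central.
\end{enumerate}
\end{lemma}
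\begin{proof}
(1) Let $G_1$ be locally definable of countable index. By saturation a definable set meets only finitely many cosets of $G_1$, each in a definable set. Applied to a chart, this shows that $G_1$ has interior, so that its cosets are open. Applied to a definable path, it then shows that the path stays in one coset.

(2) Suppose $\Ad(g)=1$ and put $\phi(x)=gxg^{-1}x^{-1}$. The differential of $\phi$ vanishes at $1$, hence everywhere, because $\phi(xy)=gxg^{-1}\phi(y)x^{-1}$. So $\phi$ is constant along definable paths.
\end{proof}

\subsection{Groups with countable homology}

Fix a prime $p$. We write $H_i(\Gamma)$ for the homology of an abstract group $\Gamma$ with coefficients in $\F_p$. Its dual is $H^i(\Gamma,\F_p)$. Recall that a uniquely $p$-divisible abelian group has $H_i=0$ for all $i>0$.

\begin{definition}
A group $\Gamma$ is \emph{$n$-small} if $H_i(\Gamma)$ is countable for all $i\le n$.
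\end{definition}

\begin{lemma}\label{L:Small}
A countable increasing union of $n$-small groups is $n$-small. Moreover, for $N\trianglelefteq\Gamma$ the following hold.
\begin{enumerate}
\item If $N$ is $n$-small and $\Gamma/N$ is countable, then $\Gamma$ is $n$-small.
\item Let $N$ and $\Gamma/N$ be $n$-small. Suppose that $N$ is central, or that $\Gamma$ and $N$ are locally definable in a saturated model and $\Gamma$ is connected. Then $\Gamma$ is $n$-small.
\item If $N$ and $\Gamma$ are $2$-small, then so is $\Gamma/N$.
\item If $H_1(N)=H_2(N)=0$, then $H_i(\Gamma)\cong H_i(\Gamma/N)$ for $i\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Homology commutes with directed unions. Items (1) and (4) follow from the spectral sequence $H_a(\Gamma/N,H_b(N))\Rightarrow H_{a+b}(\Gamma)$, and (3) from its five-term exact sequence. For (2) it suffices that $\Gamma$ acts trivially on $H_b(N)$ for $b\le n$. This is clear if $N$ is central. In the other case the stabiliser of the class of a cycle $z$ has countable index. It is locally definable, since ``$gz-z$ is a boundary'' is a countable disjunction of definable conditions on $g$. Now apply Lemma \ref{L:Conn}(1).
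\end{proof}

\subsection{A criterion for definability}

The next argument is modelled on Suslin's universal homotopies \cite{Su84}.

\begin{prop}\label{P:Crit}
Let $G$ be locally definable in $M$, and let $M^*\succeq M$ be saturated. Suppose that $G(M^*)$ is $n$-small for every prime $p$. Then $H^i_d(G,Z)\to H^i(G,Z)$ is bijective for $i\le n$ and injective for $i=n+1$.
\end{prop}
\begin{proof}
We must show that $C^*(G,Z)/C^*_d(G,Z)$ has no cohomology in degrees $\le n$. This complex is an exact functor of $Z$, so we may take $Z=\F_p$. Name the parameters and let $M_0=\operatorname{dcl}(\emptyset)\preceq M$. Let $C_i=\F_p[G(M^*)^i]$ be the bar complex, with homology $H_i$. Say that an $i$-chain has \emph{size $\le l$} if it is a sum of at most $l$ elements of $X_l(M^*)^i$.

Let $i\le n$. The $i$-cycles of size $\le l$ form a definable family, and they fall into countably many classes. By saturation:
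\begin{itemize}
\item[$(*)$] there are cycles $z_1,\dots,z_r$ of size $\le l$ and an $l'$ such that every $i$-cycle of size $\le l$ differs from some $z_j$ by the boundary of a chain of size $\le l'$.
\end{itemize}
This is a first-order property of the $z_j$, so they can be found in $M_0$. Hence there is a linear map $\iota:H_i\to C_i$ which picks in each class a cycle with entries in $M_0$.

We construct linear maps $h_i:C_i\to C_{i+1}$ for $i\le n$, with $h_i=0$ for $i<0$, such that
\[
e_i=\mathrm{id}-\partial h_i-h_{i-1}\partial
\]
takes values in $\iota(H_i)$. For $x\in X_l^i$, the chain $h_i(x)$ will have bounded size and depend $\emptyset$-definably on $x$, and $e_i(x)$ will take finitely many values, on $\emptyset$-definable sets.

Suppose $h_{i-1}$ is given. The map $e_{i-1}$ sends a boundary to a boundary in $\iota(H_{i-1})$, that is, to $0$. So $z(x)=x-h_{i-1}\partial x$ satisfies $\partial z(x)=e_{i-1}\partial x=0$,  and therefore $z(x)=\iota(c)+\partial y$ for some $c\in H_i$ and $y\in C_{i+1}$. By saturation, finitely many $c$ and one bound on the size of $y$ suffice for all $x\in X_l^i$. On each set $X_l^i\setminus X_{l-1}^i$, let $h_i(x)$ be such a $y$, given by definable choice.

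These maps are defined without parameters, so they restrict to $M$. Let $f\in C^i(G,\F_p)$ be such that $df$ is locally definable. Then
\[
f-d(f\circ h_{i-1})=f\circ e_i+(df)\circ h_i
\]
is locally definable, as required.
\end{proof}

From now on, and until the proof of Theorem \ref{T:Main}, $M$ is saturated.

\section{Solvable locally definable groups}\label{s:Sol}

Let $Q=\Z/p\Z$, and let $\Delta_m$ be the join of $m+1$ copies of $Q$, realised over $R$. Its points are the tuples $(t_{j,q})_{0\le j\le m,\,q\in Q}$ of non-negative elements with sum $1$ which have at most one non-zero entry for each $j$. We need the Borsuk--Ulam theorem in the form of Dold \cite{Do83}, for definable maps.

\begin{lemma}\label{L:BU}
Let $N\geq1$ and $m=pN$. Every continuous definable $Q$-equivariant map $\Delta_m\to(R^N)^Q$ meets the diagonal.
\end{lemma}
\begin{proof}
Otherwise, project along the diagonal and then radially. This gives an equivariant map to the boundary $\Sigma$ of an invariant polytope. After barycentric subdivision, $\Sigma$ is a free $Q$-complex of dimension $(p-1)N-1<m-1$.

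Simplicial homology agrees with definable singular homology (Woerheide, see \cite{EW08}). For $\Sigma$ both chain complexes are free over $\F_p[Q]$, so they are equivariantly homotopy equivalent. We obtain an equivariant map of augmented simplicial chain complexes $C_*(\Delta_m)\to C_*(\Sigma)$. Since $\Delta_m$ is $(m-1)$-connected, the canonical map $H_{m-1}(C_*(\Delta_m)_Q)\to H_{m-1}(Q)\neq0$ is bijective. But it factors through $H_{m-1}(C_*(\Sigma)_Q)=0$, a contradiction.
\end{proof}

\begin{prop}\label{P:Ab}
A connected abelian locally definable group is divisible. Every abelian locally definable group is $n$-small for all $n$.
\end{prop}
\begin{proof}
Let $A$ be connected and abelian, and let $\gamma:[0,1]\to A$ be a definable path from $0$ to $a$. Put $N=2\dim A+1$ and $m=pN$. For $t\in\Delta_m$ and $q\in Q$ set
\[
s_j=\sum_{i<j}\sum_{q'\in Q}t_{i,q'},\qquad
\phi_q(t)=\sum_{j=0}^m\bigl(\gamma(s_j+t_{j,q})-\gamma(s_j)\bigr).
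\]
The maps $\phi_q$ are continuous and definable, $Q$ permutes them, and $\sum_q\phi_q=a$. Their common image is a regular definable space, so it embeds in a power of $R$ \cite[Ch.\,10, (1.8)]{vdD}. After a generic linear projection it injects continuously and definably into $R^N$. By Lemma \ref{L:BU}, all the $\phi_q$ agree at some point. So $a\in pA$.

The connected component of $A[p]$ is divisible of exponent $p$, hence trivial, and so $A[p]$ is countable. Thus $A$ is the direct sum of a countable group and a uniquely $p$-divisible one, and it is $n$-small. The non-connected case follows from Lemma \ref{L:Small}(1).
\end{proof}

\begin{theorem}\label{T:Sol}
A solvable locally definable group $G$ is $n$-small for all $n$.
\end{theorem}
\begin{proof}
Suppose first that $G\le\bH(R)$ with $\bH$ a solvable linear algebraic group, and argue by induction on the derived length of $\bH$. We may assume that $G$ is connected. The group $G\cap[\bH,\bH](R)$ is $n$-small by induction. The image of $G$ in $(\bH/[\bH,\bH])(R)$ is $n$-small by Proposition \ref{P:Ab}. So Lemma \ref{L:Small}(2) applies.

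In general we may again assume that $G$ is connected. Then $\Ad(G)$ is locally definable with solvable Zariski closure, and $\ker\Ad$ is central and locally definable. Both are $n$-small, hence so is $G$.
\end{proof}

\section{On finite central extensions of simple groups and their congruence subgroups}\label{s:Local}

Let $\fs$ be a simple real Lie algebra of dimension $d$ and let $\bS=\operatorname{Aut}(\fs)^\circ\le\mathrm{GL}_d$ be its adjoint algebraic group. We identify $\fs$ with $\ad\fs$. We use an orthonormal basis for the scalar product given by a Cartan involution, and $\|\cdot\|$ is the operator norm. Thus $\|g\|=\|g^{-1}\|\ge1$ on $\bS$.

Let $K\supseteq\R$ be a real closed field, $O$ its ring of finite elements and $\fm$ the ideal of infinitesimals. For an ideal $J\subseteq\fm$ of $O$ put
\[
\Gamma(J)=\{g\in\bS(K): g\equiv1\bmod J\}.
\]
For $n\geq1$, the map $g\mapsto g^n$ is a bi-Lipschitz bijection between neighbourhoods of $1$ in $\bS(\R)$. By Tarski's transfer principle, $\Gamma(J)$ is uniquely divisible. If $J^2\subseteq J'\subseteq J$, then $g\mapsto g-1$ embeds $\Gamma(J)/\Gamma(J')$ in the additive group of matrices over $J/J'$. So this quotient is a $\Q$-vector space.

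\subsection{Twists}

The first lemma is known in other guises (cf.\ \cite{Di79}).

\begin{lemma}\label{L:Forms}
Let $\beta$ be a bilinear form on $\fs_{\mathbb C}$ which vanishes on $\ft\times\ft$ for every Cartan subalgebra $\ft$. Then $\beta(x,y)=\xi([x,y])$ for some linear form $\xi$.
\end{lemma}
\begin{proof}
Such forms make up an $\bS(\mathbb C)$-module $\mathcal B$, which contains the submodule $\mathcal B_0$ of the forms $\xi([\cdot,\cdot])$. They are alternating, since semisimple elements are dense. Fix $\ft$ and root vectors $e_\alpha$, and put $u_s=\exp(s\ad e_\alpha)$.

For $h,h'\in\ft$, the linear term in $s$ of $\beta(u_sh,u_sh')=0$ reads
\[
\alpha(h')\beta(h,e_\alpha)+\alpha(h)\beta(e_\alpha,h')=0 .
\]
Hence $\beta(\cdot,e_\alpha)|_\ft$ is a multiple of $\alpha$, for every $\beta\in\mathcal B$ and every root $\alpha$. After subtracting an element of $\mathcal B_0$, we may therefore assume $\beta(\ft,\fs_{\mathbb C})=0$.

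Given non-proportional roots $\alpha,\gamma$, choose $h\in\ft$ with $\alpha(h)=1$ and $\gamma(h)=0$. The previous observation, applied to $\beta(u_s\cdot,u_s\cdot)$, gives $\beta(u_sh,u_se_\gamma)=0$. The linear term yields $\beta(e_\alpha,e_\gamma)=\beta(h,[e_\alpha,e_\gamma])=0$. So $\beta$ has weight zero.

Thus $\mathcal B/\mathcal B_0$ has no non-zero weight, and is a trivial module. By complete reducibility $\mathcal B_0$ has a complement consisting of invariant forms. These are symmetric as well as alternating, hence zero.
\end{proof}

Let $F$ be the free group on $a_1,b_1,\dots,a_g,b_g$ and let $w=\prod_i[a_i,b_i]$, where $[a,b]=aba^{-1}b^{-1}$. Let $\psi$ be an automorphism of $F$ fixing $w$, let $x:F\to\Gamma$ be a homomorphism, and let $t\in\Gamma$ commute with $x\psi(a_1)$. The \emph{$\psi$-twist of $x$ by $t$} is the homomorphism $x'$ such that $x'\psi(b_1)=x\psi(b_1)\,t$ and $x'\psi$ agrees with $x\psi$ on the other generators. Clearly $x'(w)=x(w)$.

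That twists act transitively at the infinitesimal level is the idea behind ergodicity theorems such as \cite{PX02}. We need a version which is uniform in the scale. Fix $A_1,\dots,A_g$ spanning $\fs$. Let $U(\eps,\delta)$ be the set of $x:F\to\bS(\R)$ such that
\[
\|x(a_i)-1-\eps A_i\|\le\delta\eps\quad\text{and}\quad\|x(b_i)-1\|\le\delta\eps\qquad(1\le i\le g).
\]

\begin{lemma}\label{L:Twist}
There are automorphisms $\psi_1,\dots,\psi_N$ of $F$ fixing $w$, and real numbers $r,c>0$, such that the following hold whenever $0<\eps,\delta<r$.
\begin{enumerate}
\item Each $y\in\bS(\R)$ with $\|y-1\|\le\delta\eps^2$ equals $x(w)$ for some $x\in U(\eps,c(\delta+\eps))$.
\item If $x,x'\in U(\eps,r)$ and $x(w)=x'(w)$, then $x'$ is obtained from $x$ by successive $\psi_j$-twists, $j=1,\dots,N$, by elements $t_j$ with $\|t_j-1\|\le\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify the abelianisation of $F$ with $\Z^{2g}$, with the symplectic form given by $\langle a_i,b_i\rangle=1$. For $X\in\mathcal V=\Hom(\Z^{2g},\fs)$, let $x_{\eps,X}$ send each generator $u$ to $\exp(\eps X(u))$. For every $u\in F$, the function $\eps^{-1}\log x_{\eps,X}(u)$ extends analytically to $\eps=0$, with value $X(u)$. Likewise
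\[
W_\eps(X)=\eps^{-2}\log x_{\eps,X}(w)
\]
extends analytically, with $W_0(X)=\sum_i[X(a_i),X(b_i)]$.

Let $X^0(a_i)=A_i$ and $X^0(b_i)=0$. Then $W_\eps(X^0)=0$ for all $\eps$. Let $\theta$ be the differential of $W_0$ at $X^0$, and write $v\otimes Y$ for the element $\langle v,\cdot\rangle Y$ of $\mathcal V$. A direct computation gives
\[
\theta(v\otimes Y)=[X^0(v),Y].
\]
So $\theta$ is onto, and (1) follows from the implicit function theorem with the parameter $\eps$.

Call $(v,Y)$ \emph{admissible} if $v\in\Z^{2g}$ is primitive, $X^0(v)$ is regular semisimple and $[X^0(v),Y]=0$. For a regular semisimple $A$, let $\pi_A$ be the projection onto its centraliser along $[A,\fs]$. It depends rationally on $A$.

\emph{The admissible tensors $v\otimes Y$ span $\ker\theta$.} Indeed, let $\beta$ be a bilinear form on $\R^{2g}\times\fs$ vanishing on admissible pairs, and complexify it. By homogeneity and the Zariski density of $\Z^{2g}$, we have $\beta(v,\pi_{X^0(v)}Y)=0$ for all complex $v$ and $Y$ with $X^0(v)$ regular semisimple. Adding $v_0\in\ker X^0$ to $v$, we see that $\beta(v_0,\cdot)$ vanishes on every Cartan subalgebra, and so is zero. Hence $\beta$ descends through $X^0$ to a form as in Lemma \ref{L:Forms}. Therefore $\beta$ kills $\ker\theta$.

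Choose a basis $v_1\otimes Y_1,\dots,v_N\otimes Y_N$ of $\ker\theta$ consisting of admissible tensors. The automorphisms of $F$ fixing $w$ induce all of $\mathrm{Sp}_{2g}(\Z)$, which is transitive on primitive vectors. So we can choose $\psi_j$ with $\psi_j(a_1)$ in the class $v_j$. Define $T_j(\eps,X,s)\in\mathcal V$ by requiring that $x_{\eps,T_j(\eps,X,s)}$ be the $\psi_j$-twist of $x_{\eps,X}$ by
\[
\exp(\eps s\,\pi_AY_j),\qquad\text{where }A=\eps^{-1}\log x_{\eps,X}(\psi_j(a_1)).
\]
The map $T_j$ is analytic near $(0,X^0,0)$ and preserves $W_\eps$. Moreover $T_j(\eps,X,0)=X$ and $T_j(0,X^0,s)=X^0+s\,v_j\otimes Y_j$. Let $T(\eps,X,s_1,\dots,s_N)$ be the composite of the $T_j$.

Take a linear map $\lambda:\mathcal V\to\R^N$ which is bijective on $\ker\theta$. By the implicit function theorem, for $(\eps,X,X')$ near $(0,X^0,X^0)$ there is $s$ near $0$ with $\lambda T(\eps,X,s)=\lambda X'$. Also, $(\eps,X)\mapsto(\eps,W_\eps(X),\lambda X)$ is injective near $(0,X^0)$. So $W_\eps(X)=W_\eps(X')$ forces $T(\eps,X,s)=X'$. Every element of $U(\eps,r)$ is some $x_{\eps,X}$ with $X$ as close to $X^0$ as we wish, if $r$ is small. This proves (2).
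\end{proof}

\begin{theorem}\label{T:Local}
For every ideal $J\subseteq\fm$ of $O$ we have $H_1(\Gamma(J))=H_2(\Gamma(J))=0$. Consequently, every finite central extension of $\Gamma(J)$ splits.
\end{theorem}
\begin{proof}
Taking directed unions, we may assume that $J=\eps O$ with $\eps>0$. Put $\Gamma=\Gamma(\eps O)$ and $\Gamma'=\Gamma(\eps^2\fm)$. Divisibility gives $H_1(\Gamma)=0$. Let $E$ be a central extension of $\Gamma$ by $\F_p$. We must show that it splits.

For $a\in\Gamma$, commutators of lifts define a homomorphism from the centraliser $C_\Gamma(a)$ to $\F_p$. As roots are unique, this centraliser is divisible, so the homomorphism is trivial. Thus commuting elements have commuting lifts.

For $x:F\to\Gamma$ set $\omega(x)=\tilde x(w)\in E$, where $\tilde x:F\to E$ is any lift of $x$. This does not depend on the lift. A twist of $x$ lifts to a twist of $\tilde x$, so $\omega$ is invariant under twists.

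Let $\mathcal N$ be the set of $x:F\to\Gamma$ with $x(a_i)\equiv1+\eps A_i$ and $x(b_i)\equiv1$ modulo $\eps\fm$. Lemma \ref{L:Twist} is a first-order statement with real parameters, so it holds in $K$. It shows that each $y\in\Gamma'$ is $x(w)$ for some $x\in\mathcal N$, and that on $\mathcal N$ the element $\omega(x)$ depends only on $x(w)$. So $\sigma(x(w))=\omega(x)$ defines a section $\sigma:\Gamma'\to E$.

Let $y_1y_2=y_3$ in $\Gamma'$, and write $y_j=x_j(w)$ with $x_j\in\mathcal N$. Choose $x_0\in\mathcal N$ with all $x_0(b_i)=1$, so that $\omega(x_0)=1$. Now apply the previous paragraph in genus $2g$, with the list $A_1,\dots,A_g$ repeated twice, to the concatenations $(x_1,x_2)$ and $(x_3,x_0)$. We obtain $\sigma(y_1)\sigma(y_2)=\sigma(y_3)$.

So $E$ splits over the normal subgroup $\Gamma'$. The splitting is unique by divisibility, hence $\sigma(\Gamma')$ is normal in $E$, and $E$ is pulled back from $\Gamma/\Gamma'$. The latter group is an extension of the $\Q$-vector space $\Gamma/\Gamma(\eps^2O)$ by the $\Q$-vector space $\Gamma(\eps^2O)/\Gamma'$. So $H^2(\Gamma/\Gamma',\F_p)=0$ and $E$ splits. As $p$ is arbitrary, the last assertion follows.
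\end{proof}

\subsection{Simple groups}

Let $\bS(K)^0$ be the semialgebraically connected component of $\bS(K)$.

\begin{prop}\label{P:Field}
The group $G=\bS(K)^0$ has $H_1(G)=0$ and $H_2(G)$ finite.
\end{prop}
\begin{proof}
Consider first the Lie group $L=\bS(\R)^0$. It is generated by one-parameter subgroups, so $H_1(L)=0$. Let $E$ be an abstract central extension of $L$ by $\F_p$. For $g$ near $1$, let $\tau(g)\in E$ be the $p$-th power of any lift of the $p$-th root of $g$ near $1$. Pass to a non-principal ultrapower over $\mathbb N$. By Theorem \ref{T:Local}, the ultrapower of $E$ splits over $\Gamma(\fm)$, and the splitting must be given by the formula for $\tau$. Hence $\tau$ is multiplicative near $1$, since a sequence of counterexamples tending to $1$ would give one in $\Gamma(\fm)$. By the monodromy principle, $\tau$ extends to a homomorphism from the universal cover of $L$ to $E$. So the class of $E$ comes from the finite group $\Hom(\pi_1(L),\F_p)$, and $H_2(L)$ is finite.

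Let $G_O=G\cap\mathrm{GL}_d(O)$. As $G_O/\Gamma(\fm)=L$, Theorem \ref{T:Local} shows that $H_1(G_O)=0$ and that $H_2(G_O)$ is finite.

We use the following standard structure of $L$, which is semialgebraic and transfers to $G$. Let $G=DAU$ be the Iwasawa decomposition, where the compact factor $D$ lies in $G_O$. Let $D_0$ and $D_1$ be the centraliser and the normaliser of $A$ in $D$. The groups $P=D_0AU$ and $N=D_1A$ form a Tits system, with simple reflections represented by $s_i\in D_1$. Write $U=U^iU_i$, where $U_i$ is the root group of the $i$-th simple root and $s_i$ normalises $U^i$, and put $U_{-i}=s_iU_is_i^{-1}$. Each $y\in U_{-i}\setminus\{1\}$ is uniquely a product $u_1n_1u_2$ with $u_1,u_2\in U_i$ and $n_1\in N$, and the factors depend continuously on $y$.

As $AU$ is divisible, $H_1(G)=0$. It remains to prove that a central extension $E$ of $G$ by $\F_p$ splits if it has a splitting $\sigma$ over $G_O$. We adapt the usual argument with the Bruhat decomposition \cite{St68}.

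If $g$ lies in a conjugate of $AU$, then so does its unique $p$-th root with positive eigenvalues. Let $\tilde g$ be the $p$-th power of any lift of that root. This lift is compatible with conjugation. The group $AU$ has a finite normal series whose factors are $\Q$-vector spaces, so $E$ splits over it, and the splitting must be $g\mapsto\tilde g$. Likewise $\tilde g=\sigma(g)$ for $g\in G_O$ in $A$ or $U_{\pm i}$. Hence
\[
\tilde P=\sigma(D_0)\,\widetilde{AU}\qquad\text{and}\qquad\tilde N=\sigma(D_1)\,\tilde A
\]
are subgroups of $E$ which map isomorphically onto $P$ and $N$, and they agree over $P\cap N=D_0A$. We denote lifts to them by tildes as well.

For $y=u_1n_1u_2$ as above we have
\begin{equation}\label{E:Rel}
\tilde y=\tilde u_1\tilde n_1\tilde u_2 .
\end{equation}
Indeed, the truth of \eqref{E:Rel} is invariant under conjugation by $A$, so we may assume that $\|\log y\|=1$. By compactness over $\R$, all four elements then lie in $G_O$, and \eqref{E:Rel} holds because $\sigma$ is a homomorphism.

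We claim that $\tilde s_i\tilde P\tilde N\subseteq\tilde P\tilde N\tilde P$. Since $\tilde s_i$ normalises the lift of $D_0AU^i$, it is enough to consider $\tilde s_i\tilde u\tilde n$ with $1\ne u\in U_i$ and $n\in N$. If $n^{-1}U_in\subseteq U$, we move $\tilde u$ to the right of $\tilde n$. Otherwise $n'=s_in$ satisfies $n'^{-1}U_in'\subseteq U$. Then \eqref{E:Rel} for $y=s_ius_i^{-1}$ gives $\tilde s_i\tilde u\tilde n=\tilde u_1\tilde n_1\tilde u_2\tilde n'$, and we move $\tilde u_2$ to the right of $\tilde n'$.

So $\tilde P\tilde N\tilde P$ is a subgroup of $E$ which maps onto $G$. An element of it lying over $1$ has its middle factor over $P\cap N$. It therefore belongs to $\tilde P$ and is trivial. Thus $E$ splits.
\end{proof}

\section{A reduction to simple and congruence groups}\label{s:Red}

We return to the saturated structure $M$, and use the notation of Section \ref{s:Local} with $K=R$. Recall that a convex subring $V$ of $R$ is a valuation ring. Each subfield of $V$ is contained in a \emph{coefficient field}, that is, a real closed subfield of $V$ mapping isomorphically onto the residue field. By saturation $O/\fm=\R$, and we fix a copy of $\R$ in $O$. Put
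\[
B_r=\{g\in\bS(R):\|g-1\|\le r\}.
\]

\begin{lemma}\label{L:Ball}
Let $V$ be a convex subring of $R$ with maximal ideal $\fp$ and residue field $k$. Let $G\le\bS(V)$ be a connected locally definable group whose image in $\bS(k)$ is Zariski dense. Then $B_r\subseteq G$ for some positive $r\notin\fp$.
\end{lemma}
\begin{proof}
There is a definable path in $G$ whose endpoints are not congruent modulo $\fp$. Cut it into finitely many $C^2$ pieces, on each of which one matrix entry has the largest derivative in absolute value. Reparametrise each non-constant piece by that entry, and cut again so that the entries of the second derivative are monotone and of constant sign. Some piece $\gamma$ is defined on an interval of length $\ell\notin\fp$. The entries of $\gamma'$ lie in $[-1,1]$, and one of them equals $1$. By the mean value theorem, the entries of $\gamma''$ are bounded by $6/\ell\in V$ on the middle third of the interval.

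Let $t_0$ be the midpoint and $\eta(t)=\gamma(t_0+t)\gamma(t_0)^{-1}$. Then $Y=\eta'(0)\in\fs\otimes V$ is non-zero modulo $\fp$. As $\fs\otimes k$ is simple, density gives $g_1,\dots,g_d\in G$ such that the $g_iYg_i^{-1}$ form a basis modulo $\fp$. Put
\[
\Phi(t_1,\dots,t_d)=\prod_i g_i\eta(t_i)g_i^{-1}\in G .
\]
Let $\lambda$ be a real linear projection from the space of matrices onto $\fs$. The map $g\mapsto\lambda(g-1)$ is injective on $B_{r_0}$ for some real $r_0>0$. The map $f=\lambda(\Phi-1)$ has $f(0)=0$ and $df_0\in\mathrm{GL}_d(V)$. On a cube of side not in $\fp$, the first two derivatives of $\Phi$ are bounded by an element of $V$.

So there is $\rho\notin\fp$ such that, on the ball of radius $\rho$, the map $\Phi$ takes values in $B_{r_0}$ and $\|df_0^{-1}df-\mathrm{id}\|\le 1/2$. By the proof of the definable inverse function theorem \cite[Ch.\,7]{vdD}, the image of this ball under $f$ contains a ball about $0$ of radius not in $\fp$. By injectivity on $B_{r_0}$, the image of $\Phi$ contains some $B_r$ with $r\notin\fp$.
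\end{proof}

The next lemma is a standard use of circumcentres, cf.\ \cite{BF21}.

\begin{lemma}\label{L:Disp}
For every $m$ there is $j$ such that, for every finite $F\subseteq\bS(R)$ containing $1$, some $s\in\bS(R)$ satisfies $\max_{x\in F}\|sxs^{-1}\|^m\le\max_{y\in F^j}\|y\|$.
\end{lemma}
\begin{proof}
By transfer we may work over $\R$. Let $o$ be the base point of the symmetric space of $\bS(\R)$. The distance $d(o,go)$ and $\log\|g\|$ are bounded by constant multiples of each other. Let $c_i$ and $r_i$ be the circumcentre and circumradius of $F^io$. For $x\in F$, the set $xF^io$ has circumcentre $xc_i$ and lies in $F^{i+1}o$. The CAT(0) inequality gives $d(xc_i,c_{i+1})^2\le2(r_{i+1}^2-r_i^2)$. As $1\in F$, we get $d(xc_i,c_i)^2\le8(r_{i+1}^2-r_i^2)$. For some $i<j$ the right-hand side is at most $8r_j^2/j$. Take $s$ with $sc_i=o$, and $j$ a large multiple of $m^2$.
\end{proof}

We use a theorem of Tits, proved in \cite[Thm.\,(T)]{Pr82}. Here $\bS(K)^+$ is the group generated by the $K$-points of the unipotent radicals of the parabolic $K$-subgroups.

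\begin{fact}\label{F:Tits}
Let $K$ be henselian for a non-trivial real-valued valuation, and let $\bS$ be semisimple and almost $K$-simple. Then every proper open subgroup of $\bS(K)^+$ is bounded.
\end{fact}

If $K$ is real closed and $\bS$ is isotropic, then $\bS(K)^+=\bS(K)^0$. This is classical for $K=\R$, and it transfers because the number of unipotent factors needed is bounded.

\begin{prop}\label{P:Linear}
If $\bH$ is a linear algebraic group over $R$, then every locally definable subgroup $G$ of $\bH(R)$ is $2$-small.
\end{prop}
\begin{proof}
We use induction on $\dim\bH$. By Lemmas \ref{L:Conn} and \ref{L:Small}, we may assume that $G$ and $\bH$ are connected. If $\bH$ is commutative, apply Proposition \ref{P:Ab}. If $\bH$ has a normal $R$-subgroup of positive dimension and codimension, apply Lemma \ref{L:Small}(2). Otherwise $\bH$ is almost simple, and by the same lemma we may divide by its centre. By transfer, every simple Lie algebra over $R$ is defined over $\R$. So it suffices to treat $\bH=\bS$, where we no longer assume that $G$ is connected.

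\begin{claim}
We may assume that $G$ is generated by a bounded definable set $X$.
\end{claim}
\begin{proof}
Suppose that $G$ is not $2$-small. Then for some $i\le2$ and some $l$, the $i$-cycles of size $\le l$ represent infinitely many classes. Choose countably many of them, pairwise non-homologous. By saturation their entries lie in a bounded definable set $X\subseteq X_l$. So the cycles of length at most $l$ with entries in $X$ represent infinitely many classes of $\langle X\rangle$. By saturation, as in $(*)$, the group $\langle X\rangle$ is not $2$-small.
\end{proof}

Choose in $X$ a basis of its linear span whose determinant, in absolute value, is at least half of the supremum. By Cramer's rule, each element of $X$ has coordinates in $[-2,2]$. Let $F$ consist of this basis and $1$, and put $a(s)=\max_{x\in F}\|sxs^{-1}\|\geq 1$. After conjugating $G$ in $\bS(R)$, we may assume that
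\[
a:=a(1)\le2\inf\{a(s):s\in\bS(R)\}.
\]
Let $V_0$ be the convex hull of $\Z[a]$, with maximal ideal $\fm_0\subseteq\fm$ and residue field $K$. Then $G\le\bS(V_0)$.

\begin{claim}
If $B_r\subseteq G$ for some positive $r\notin\fm_0$, then $G$ is $2$-small.
\end{claim}
\begin{proof}
In this case $\Gamma(\fm_0)\le G$. By Theorem \ref{T:Local} and Lemma \ref{L:Small}(4), it suffices to show that the image $\bar G$ of $G$ in $\bS(K)$ is $2$-small. This image is open. We show that it contains $\bS(K)^0$, which has finite index, and then Proposition \ref{P:Field} applies.

If $a$ is finite, then $K=\R$ and this is clear. Suppose that $a$ is infinite. Then $x\mapsto-\inf\{q\in\Q:|x|\le a^q\}$ is a real-valued valuation on $K$ which induces the order topology. It is henselian because $K$ is real closed and its valuation ring is convex. If $\bar G$ were bounded, the norms on $G$ would be at most $a^m$ for some $m$. Lemma \ref{L:Disp}, applied with $2m$, would give $s$ with $a(s)\le a^{1/2}$, contrary to the choice of $a$. So $\bar G\cap\bS(K)^0$ is open and unbounded. In particular $\bS$ is isotropic, and Fact \ref{F:Tits} gives $\bar G\supseteq\bS(K)^0$.
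\end{proof}

We may therefore assume that $G$ contains no such ball. It suffices to prove that $G^0$ is $2$-small. Define
\[
\fp=\{x\in R: B_{|x|^m}\subseteq G^0\text{ for some }m\geq1\}\subseteq\fm_0 .
\]
This set is convex, symmetric and closed under square roots of positive elements. Hence it is the maximal ideal of a convex subring $V\supseteq V_0$. (Possibly $\fp=0$ and $V=R$.) By saturation, a ball lies in $G^0$ only if it lies in one of the definable sets making up $G^0$. So $\fp$ is a countable union of definable sets. In particular $\Gamma(\fp)$ is locally definable, and $\fp$ is a countable increasing union of ideals $\delta O$.

\begin{claim}
The group $N=G^0\cap\Gamma(\fp)$ is $2$-small.
\end{claim}
\begin{proof}
It is enough to consider $N_1=G^0\cap\Gamma(\delta O)$ for $\delta\in\fp$. Put $N_i=G^0\cap\Gamma(\delta^iO)$. For large $m$ we have $N_m=\Gamma(\delta^mO)$. By Theorem \ref{T:Local} and Lemma \ref{L:Small}(4), we need only show that $N_1/N_m$ is $2$-small. The $N_i$ form a central series. The map $g\mapsto g-1$ identifies $N_i/N_{i+1}$ with a quotient of two locally definable additive groups of matrices, the smaller being the group of all matrices over $\delta^{i+1}O$. So Proposition \ref{P:Ab} and Lemma \ref{L:Small}(3),(2) give the result.
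\end{proof}

\begin{claim}
The group $G^0/N$ is $2$-small.
\end{claim}
\begin{proof}
Let $k\supseteq\R$ be a coefficient field of $V$, and view $G^0/N$ as a subgroup of $\bS(k)$. Let $\bH_1$ be its Zariski closure, which is defined over $k$. If $\bH_1=\bS$, then Lemma \ref{L:Ball} gives $r\notin\fp$ with $B_r\subseteq G^0$, against the definition of $\fp$. So $\dim\bH_1<\dim\bS$. By induction, the locally definable groups
\[
G'=\bH_1(R)\cap G^0\Gamma(\fp)\qquad\text{and}\qquad N'=\bH_1(R)\cap\Gamma(\fp)
\]
are $2$-small. Reduction modulo $\fp$ maps $G'$ into $G^0/N$ with kernel $N'$. It is onto because $\bH_1(k)\subseteq\bH_1(R)$. Now apply Lemma \ref{L:Small}(3).
\end{proof}

By the last two claims and Lemma \ref{L:Small}(2), the group $G^0$ is $2$-small.
\end{proof}

\begin{theorem}\label{T:Main}
Every locally definable group in a saturated o-minimal expansion of a real closed field is $2$-small. Consequently, Theorems \ref{T:A} and \ref{T:B} hold.
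\end{theorem}
\begin{proof}
We may assume that the group $G$ is connected. The kernel of $\Ad$ is central, and it is $2$-small by Proposition \ref{P:Ab}. The image of $\Ad$ is $2$-small by Proposition \ref{P:Linear}. So $G$ is $2$-small.

Now let $M$ be arbitrary and $M^*\succeq M$ saturated. If $G$ is solvable, then so is $G(M^*)$. Theorem \ref{T:B} thus follows from Proposition \ref{P:Crit}, the first assertion and Theorem \ref{T:Sol}. Theorem \ref{T:A} follows because $H^2(G,Z)$ classifies the central extensions of $G$ by $Z$.
\end{proof}

We finish by removing the field when the group is definable.

\begin{cor}\label{C:Definable}
Let $G$ be a definably connected $\emptyset$-definable group in an arbitrary o-minimal structure $M$, and let $Z$ be a finite abelian group. Then every class in $H^2(G,Z)$ contains a cocycle with $\emptyset$-definable fibres.
\end{cor}
\begin{proof}
Let $M^*\succeq M$ be saturated. The group $G(M^*)$ has a definable subnormal series in which each factor is of one of three kinds: finite; divisible abelian with finite $p$-torsion \cite{Str94}; or of the form $\bS(K)^0$ for a definable real closed field $K$ (see \cite{PPS00} and \cite[Fact\,1.2]{HPP11}). Such a $K$ is saturated, so it contains $\R$. By Proposition \ref{P:Field}, every factor has finite $H_1$ and $H_2$. A definably connected group acts trivially on any finite set \cite[Fact\,2.6]{BP24}. So the spectral sequence shows that $H_1$ and $H_2$ of $G(M^*)$ are finite.

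Definable groups have definable choice \cite[Thm.\,7.2]{Ed03}. Hence the construction in Proposition \ref{P:Crit} gives maps $h_i$, definable with finitely many parameters, such that each $e_i$ takes finitely many values on $G^i$. This is a first-order condition on the parameters, so they can be taken in $M$. It follows that $H^2(G,Z)$ is finite and that each class contains a definable cocycle $f$, which we normalise.

Embed $f$ in a $\emptyset$-definable family $(f_b)_{b\in B}$ of normalised cocycles. By the explicit formula of \cite[Lem.\,2.7]{BP24}, being cohomologous is a $\emptyset$-definable equivalence relation on $B$, and $f_b-f=dh_b$ for a definable family $(h_b)$ whenever $[f_b]=[f]$. The relation has finitely many classes. If a class has $r$ conjugates in the monster model, their union contains a $\emptyset$-definable cell, whose Euler characteristic $\pm1$ is divisible by $r$. So each class is $\emptyset$-definable, and we may take $B$ to be a cell on which $[f_b]=[f]$. Integrating against the o-minimal Euler characteristic $\chi$ \cite[Ch.\,4]{vdD}, we obtain the $\emptyset$-definable cocycle
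\[
\chi(B)\int_Bf_b\,d\chi(b)=f+d\Bigl(\chi(B)\int_Bh_b\,d\chi(b)\Bigr).\qedhere
\]
\end{proof}

\end{document}
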